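\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\RR}{{\mathbf{R}}}
\newcommand{\calC}{{\cal C}}
\newcommand{\calF}{{\cal F}}
\newcommand{\calG}{{\cal G}}
\newcommand{\calK}{{\cal K}}
\newcommand{\calL}{{\cal L}}
\newcommand{\calM}{{\cal M}}
\newcommand{\calO}{{\cal O}}
\newcommand{\calV}{{\cal V}}
\newcommand{\calX}{{\cal X}}
\newcommand{\calY}{{\cal Y}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}[1][Proof]{\noindent{\em #1.} }{\hfill$\square$\vspace{3mm}}
\title{The integral Leray spectral sequence for the space of smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
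Peters and Steenbrink showed that the rational Leray spectral sequence for the
action of $\mathrm{GL}_{n+1}(\C)$ on non-singular forms of degree $d\ge3$
degenerates at $E_2$. Over any ring in which $d-1$ is invertible, we split off
from this spectral sequence an explicit summand which carries all the
differentials leaving the fibre. This gives the exact image of the orbit map in
cohomology, and the Chow ring of the quotient stack with $d-1$ inverted. We also
determine the least common multiple of the orders of the stabilisers.
\end{abstract}

\section{Introduction}

Let $G=\mathrm{GL}_N(\C)$ act on a connected smooth complex variety $X$. For every
commutative ring $R$, the map from $X$ to the quotient stack $[X/G]$
(topologically, the Borel construction) has a Leray spectral sequence
\begin{equation}\label{leray}
E_2^{s,t}=H^s([X/G];R)\otimes H^t(G;\Z)\Longrightarrow H^{s+t}(X;R).
\end{equation}
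If $R=\Q$, the stabilisers are finite and a geometric quotient exists, this is also
the spectral sequence of $X\to X/G$. Our aim is to describe the differentials
which appear for other rings $R$.

By \cite{B}, $H^\bullet(G;\Z)$ is an exterior algebra on classes
$\eta_1,\dots,\eta_N$, where $\eta_i$ has degree $2i-1$ and transgresses to the
Chern class $c_i$. For $I\subset\{1,\dots,N\}$ we write $\eta_I$ for the product of
the $\eta_i$, $i\in I$, in increasing order, and $\deg I$ for its degree. The
columns $E_r^{0,\bullet}$ form a decreasing chain of subalgebras of
$H^\bullet(G;R)$. The chain ends with the image of $o^*$, where $o:G\to X$ is any
orbit map, and (\ref{leray}) degenerates at $E_2$ precisely when $o^*$ is onto.

We are mainly concerned with the variety $X=U_{n,d}$ of non-singular forms of degree
$d\ge3$ in $N=n+1\ge2$ variables. We put $\calM_{n,d}=[U_{n,d}/G]$ and
$$
q=d-1,\qquad a_i=q^i-(-1)^i,\qquad m_i=q^{N-i}a_i,\qquad m_I=\prod_{i\in I}m_i .
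$$
Here the stabilisers $G_f$ are finite, and Peters and Steenbrink \cite{PS} proved
degeneration for $R=\Q$. Their theorem has been extended to complete intersections
\cite{Go}, to sections of other equivariant bundles \cite{GK} and to nodal
hypersurfaces \cite{Ko}. Over $\Z$, Gorinov \cite{Go} showed that $m_i\eta_i$ lies in
the image of $o^*$. He deduced degeneration modulo large primes, and that $|G_f|$
divides $m_1\cdots m_N$; see also \cite{GK}. Corresponding relations in the Chow
ring of $[\PP U_{n,d}/G]$ were found by Fulghesu and Vistoli \cite{FV}. They
generate all relations for $n=1$ \cite{EF}, but not for plane cubics \cite{FV};
plane quartics are treated in \cite{DFV}.

For general $n$ and $d$ these results exhibit classes which extend and relations
which hold. We show that away from $q$ there are no others, and we find the exact
page on which each class of the fibre dies. Consider the complex
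\begin{equation}\label{koszul}
C=R[c_1,\dots,c_N]\otimes\Lambda(y_1,\dots,y_N,\eta_1,\dots,\eta_N),\qquad
\partial y_i=m_ic_i,\quad \partial\eta_i=c_i,
\end{equation}
where $c_i$ has degree $2i$ and $y_i,\eta_i$ have degree $2i-1$. Filtering by the
degree in the $\eta_i$ gives a spectral sequence, which we number so that it
starts with
$$
E_2^{s,t}(C)=H^s\bigl(R[c_1,\dots,c_N]\otimes\Lambda(y_1,\dots,y_N)\bigr)\otimes H^t(G;\Z).
$$
A general splitting result (Theorem \ref{general}) leads to:

\begin{theorem}\label{main}
Let $d\ge3$, and suppose that $d-1$ is invertible in $R$ or that $n=1$. Then
$E_r(C)$, $r\ge2$, is a direct summand of the Leray spectral sequence of
$U_{n,d}\to\calM_{n,d}$, and it contains the whole column $E_r^{0,\bullet}$. In
particular:
\begin{itemize}
\item[\rm(a)] $E_r^{0,\bullet}=\bigoplus_I m_{I,r}R\,\eta_I$, where
$m_{I,r}=\mathrm{lcm}\{m_J\mid J\subset I,\ \deg J\le r-2\}$.
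\item[\rm(b)] The image of $o^*:H^\bullet(U_{n,d};R)\to H^\bullet(G;R)$ is the
$R$-subalgebra generated by $m_1\eta_1,\dots,m_N\eta_N$.
\item[\rm(c)] The $R$-subalgebra of $H^\bullet(\calM_{n,d};R)$ generated by the Chern
classes is $R[c_1,\dots,c_N]/(m_1c_1,\dots,m_Nc_N)$, and it is a direct summand.
\end{itemize}
\end{theorem}

For $R=\Q$, part (b) is the theorem of Peters and Steenbrink. The geometric input is
the existence of large enough stabilisers. The primes dividing their orders are
known from \cite{GL}, the orders of their elements from \cite{Z}, and the largest
order from \cite{YYZ}. We prove the optimal form of Gorinov's divisibility bound,
at all primes.

\begin{theorem}\label{lcm}
The least common multiple of the orders $|G_f|$, $f\in U_{n,d}$, is
$$
\lambda=(d-1)^n\prod_{i=1}^{n+1}\bigl((d-1)^i-(-1)^i\bigr).
$$
For the projective automorphism groups of the hypersurfaces it is $\lambda/d$.
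\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item For an arbitrary $R$, the Leray spectral sequence of $U_{n,d}\to\calM_{n,d}$
degenerates at $E_2$ if and only if $\lambda$ is invertible in $R$.
\item For $R=\Z$ it degenerates as late as the dimension of the fibre allows: the
differential $d_{N^2+1}$ is non-zero.
\item $\mathrm{CH}^\bullet(\calM_{n,d})[1/q]=
\Z[1/q][c_1,\dots,c_N]/(a_1c_1,\dots,a_Nc_N)$, and this ring injects into
$H^\bullet(\calM_{n,d};\Z[1/q])$.
\end{enumerate}
\end{corollary}

The first part can also be obtained by combining \cite{Go} with \cite{GL}. The
hypothesis of Theorem \ref{main} cannot be weakened, although (b) survives at
large primes.

\begin{theorem}\label{bad}
Let $n\ge2$, let $p$ be a prime dividing $d-1$, and let $R=\Z_{(p)}$.
\begin{enumerate}
\item Statement {\rm(c)} is false: the Chern classes satisfy further relations.
\item Statement {\rm(b)} is false if $p\le n$ and $p\nmid n+1$.
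\item Statement {\rm(b)} is true if $p>2(n+1)^2+2$.
\end{enumerate}
\end{theorem}

Thus for $n\ge2$ we leave open the image of $o^*$ at the prime divisors
$p\le2(n+1)^2+2$ of $d-1$, and the full ideal of relations at all prime divisors of
$d-1$.

\vspace{4mm}\noindent{\bf Examples}
\begin{enumerate}
\item For cubic surfaces $o^*$ is a rational isomorphism \cite{V}. With
coefficients $\Z[1/2]$ its image is generated by $3\eta_1$, $3\eta_2$, $9\eta_3$ and
$15\eta_4$.
\item For plane cubics, plane quartics, cubic surfaces and cubic threefolds,
$\lambda/d$ equals $108$, $2016$, $3240$ and $213840$.
\item Let $\ell\nmid d-1$ be a prime and $e$ the order of $1-d$ modulo $\ell$. Over
$\F_\ell$, the class $\eta_i$ extends to $U_{n,d}$ if and only if $e\nmid i$. Moreover
$H^\bullet(\calM_{n,d};\F_\ell)$ contains
$\bigotimes_{i\le N,\ e\mid i}\F_\ell[c_i]\otimes\Lambda(y_i)$ as a graded subspace. By
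Quillen \cite{Q2}, this space is the mod $\ell$ cohomology of $\mathrm{GL}_N(\F_k)$
for any prime $k\equiv1-d \pmod \ell$.
\end{enumerate}

\noindent{\bf Remark}
If $q$ is a prime power, $m_1\cdots m_N$ is the order of the finite unitary group
$\mathrm{GU}_N(q)$, which fixes the Fermat form over $\F_{q^2}$. This suggested
the proof: the groups of Lemma \ref{sylow} are modelled on the Sylow subgroups of
the finite classical groups \cite{W,CF}.

\section{A splitting theorem for fibre bundles}\label{split}

By Poincar\'e duality, a map of degree one between closed oriented manifolds is split
injective on cohomology. We need a version of this classical argument with
parameters, in which the target manifold is replaced by a Koszul complex.

Fix a subring $A\subset\Q$, a simply connected CW complex $B$, and a fibre bundle
$\pi:\calX\to B$ whose fibre $X$ is a manifold. We work in the derived category of
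sheaves of $A$-modules on $B$. The complex $\calF=\RR\pi_*A$ has constant cohomology
sheaves with stalk $H^\bullet(X;A)$. It carries a unit $A\to\calF$ and a cup product
$\calF\otimes\calF\to\calF$.

\vspace{2mm}\noindent{\bf Definition}
View a class $\alpha\in H^{2i}(B;A)$, $i>0$, as a morphism $A[-2i]\to A$, and let
$\calK(\alpha)$ be its cone. Locally on $B$ this is $A\oplus Ay$, with a generator
$y$ of degree $2i-1$.
\vspace{2mm}

Let $\alpha_i\in H^{2i}(B;A)$, $i=1,\dots,N$, satisfy $\pi^*\alpha_i=0$. Then the unit
extends to morphisms $\calK(\alpha_i)\to\calF$. Choose such extensions, and let
$u_i\in H^{2i-1}(X;A)$ be the image of the generator $y_i$. The cup product yields
$$
\iota:\calK=\calK(\alpha_1)\otimes\cdots\otimes\calK(\alpha_N)\longrightarrow\calF .
$$
The cohomology of a stalk of $\calK$ is free on the monomials $y_I$, and $\iota$ sends
$y_I$ to the product $u_I$. Note that $u_1\cdots u_N$ has degree $N^2$.

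\begin{theorem}\label{duality}
Let $\calY_\nu\to B$ be fibre bundles whose fibres $Y_\nu$ are closed connected oriented
manifolds of dimension $N^2$, and let $\calY_\nu\to\calX$ be maps over $B$. If the
numbers $\langle u_1\cdots u_N,[Y_\nu]\rangle$ generate the unit ideal of $A$, then
$\iota$ identifies $\calK$ with a direct summand of $\calF$.
\end{theorem}

\begin{pf}
The direct image of $A$ under $\calY_\nu\to B$ has top cohomology sheaf $A$, in degree
$N^2$. Restriction to $\calY_\nu$ followed by truncation is therefore a morphism
$\calF\to A[-N^2]$, which on stalks is evaluation on $[Y_\nu]$. A suitable finite
linear combination of these is a morphism $\phi:\calF\to A[-N^2]$ with
$\phi(u_1\cdots u_N)=1$. Let
$$
\rho:\calF\longrightarrow\RR{\cal H}om(\calK,A)[-N^2]
$$
be adjoint to the composite
$\calF\otimes\calK\stackrel{1\otimes\iota}{\longrightarrow}\calF\otimes\calF\to\calF
\stackrel{\phi}{\to}A[-N^2]$.
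Since $\calK$ is locally a finite sum of shifts of $A$, the map $\rho\iota$ is given on
stalks by the pairing $(y_I,y_J)\mapsto\phi(u_Iu_J)$.

If $I$ and $J$ meet, the value is $0$, because $2u_i^2=0$ and $A$ has no torsion. If
they are disjoint, the value is $\pm1$ when they are complementary, and otherwise
it is $0$ for reasons of degree. So the pairing is perfect, $\rho\iota$ is an
isomorphism, and $\iota$ has a left inverse.
\end{pf}

\section{The case of an action of the general linear group}\label{action}

Let $X$ be a connected smooth variety with an action of $G$. In this section and the
next, $m_1,\dots,m_N$ are arbitrary positive integers, $m$ is their product, and $C$
is the complex (\ref{koszul}) formed with them.

\begin{theorem}\label{general}
Let $A\subset\Q$ be a subring such that $m_ic_i=0$ in $H^{2i}([X/G];A)$ for all $i$.
\begin{enumerate}
\item If a finite subgroup $S\subset G$ fixes a point of $X$, then $m/|S|\in A$.
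\item Suppose that these numbers $m/|S|$ generate the unit ideal of $A$. Then for every
$A$-algebra $R$, the spectral sequence $E_r(C)$ is a direct summand of
{\rm(\ref{leray})} containing the column $E_r^{0,\bullet}$. The inclusion respects
$c_i$ and $\eta_i$.
\end{enumerate}
\end{theorem}

\begin{pf}
Let $K\subset G$ be the unitary group and $\epsilon:EK\to B$ its universal bundle over
the infinite Grassmannian. Then $\pi:\calX=EK\times_KX\to B$ is a homotopy model for
$[X/G]\to BG$. We apply Section \ref{split} with $\alpha_i=m_ic_i$.

\vspace{1ex}\noindent{\em Step 1: the orbit map.}
Put $\calG=\RR\epsilon_*A$. As $EK$ is contractible, for any $\alpha$ the unit of $\calG$
extends uniquely to $\calK(\alpha)$. The extension to $\calK(c_i)$ sends the generator
to $\eta_i$; we use this to fix the sign of $\eta_i$, and call the generator $\eta_i$
as well. By Borel's theorem the product of these extensions is an isomorphism
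\begin{equation}\label{borel}
\calK(c_1)\otimes\cdots\otimes\calK(c_N)\stackrel{\sim}{\longrightarrow}\calG .
\end{equation}
An orbit map $o:K\to X$ induces a map $EK\to\calX$ over $B$, hence a morphism
$\calF\to\calG$. By uniqueness, the composite $\calK(m_ic_i)\to\calF\to\calG$ factors
through the morphism $\calK(m_ic_i)\to\calK(c_i)$ given by $y_i\mapsto m_i\eta_i$. Thus
\begin{equation}\label{orbit}
o^*u_i=m_i\eta_i .
\end{equation}

\noindent{\em Step 2: the splitting.}
Let $S$ be a finite subgroup fixing $x$. After moving $x$ in its orbit we may assume
that $S\subset K$. The orbit map then factors through the closed manifold $K/S$, which
has dimension $N^2$. Orient $K$, and hence $K/S$, by $\eta_1\cdots\eta_N$. Since
$K\to K/S$ has degree $|S|$, equation (\ref{orbit}) gives
$$
\langle u_1\cdots u_N,[K/S]\rangle=m/|S| .
$$
This proves 1. Under the hypothesis of 2, Theorem \ref{duality} applies to the bundles
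$EK\times_K(K/S)$. So $\calK\otimes R$ is a direct summand of
$\calF\otimes R=\RR\pi_*R$.

\vspace{1ex}\noindent{\em Step 3: the spectral sequences.}
For a bounded complex ${\cal E}$ on $B$, the groups
$H^\bullet(B,{\cal E}\otimes\tau_{\le t}\calG)$ give an exact couple, and so a spectral
sequence with
$$
E_2^{s,t}({\cal E})=H^s(B,{\cal E})\otimes H^t(G;\Z).
$$
It is an additive functor of ${\cal E}$. The bundle $EK\times X\to\calX$ is the pull-back
of $\epsilon$ along $\pi$. By base change and the projection formula, (\ref{leray})
is therefore $E_r(\calF\otimes R)$, and $E_r(\calK\otimes R)$ is a direct summand of it.
This summand contains the column because $H^0(B,\calK\otimes R)=R=H^0(\calX;R)$.

\vspace{1ex}\noindent{\em Step 4: identification of the summand.}
Let $\calC$ be the complex of sheaves of singular cochains on $B$ with values in $A$.
It is a resolution of $A$ by a sheaf of differential graded algebras. Its stalks are
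torsion-free, hence flat. Choose a cocycle $\gamma_i$ representing $c_i$. Represent
$\calK(m_ic_i)$ by the right $\calC$-module $\calC\oplus y_i\calC$ with
$\partial y_i=m_i\gamma_i$, and $\calK(c_i)$ by the left $\calC$-module
$\calC\oplus\calC\eta_i$ with $\partial\eta_i=\gamma_i$. Their tensor product over $A$
maps to their tensor product over $\calC$,
$$
\calL_i=\calC\oplus y_i\calC\oplus\calC\eta_i\oplus y_i\calC\eta_i ,
$$
by a quasi-isomorphism on each of the four pieces. Hence
$\calL=\calL_1\otimes\cdots\otimes\calL_N$ represents $\calK\otimes\calG$. On the left
side of (\ref{borel}), the filtration by the degree in the $\eta_i$ has its $t$-th
quotient concentrated cohomologically in degree $t$, so it represents the filtration
$\tau_{\le t}\calG$. Thus the filtration of $\calL\otimes R$ by this degree computes
$E_r(\calK\otimes R)$.

Sending $y_i^\alpha c_i^k\eta_i^\beta$ to the section $y_i^\alpha\gamma_i^k\eta_i^\beta$,
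for $\alpha,\beta\in\{0,1\}$, defines a chain map
$A[c_i]\otimes\Lambda(y_i,\eta_i)\to\Gamma(B,\calL_i)$. The tensor product of these maps
is a filtered map
$$
C\longrightarrow\RR\Gamma(B,\calL\otimes R).
$$
Refine the filtration on both sides by the degree in the $y_i$. On the quotients the map
becomes a sum of shifted copies of $R[c_1,\dots,c_N]\to\RR\Gamma(B,R)$, which is a
quasi-isomorphism. Hence $E_r(C)=E_r(\calK\otimes R)$ for $r\ge2$. The inclusion respects
$c_i$ and $\eta_i$ because $\iota$ extends the unit.
\end{pf}

\section{The spectral sequence of the Koszul complex}

\begin{lemma}\label{column}
For $r\ge2$ we have $E_r^{0,\bullet}(C)=\bigoplus_Im_{I,r}R\,\eta_I$. The classes $c_i$
generate in $E_2^{\bullet,0}(C)$ a direct summand
$R[c_1,\dots,c_N]/(m_1c_1,\dots,m_Nc_N)$.
\end{lemma}

\begin{pf}
The complex $R[c_1,\dots,c_N]\otimes\Lambda(y_1,\dots,y_N)$ is graded by the number of
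factors $y_i$, and the stated quotient is the part of its cohomology without such
factors. This is the second assertion.

Give $c_i$, $y_i$ and $\eta_i$ the $i$-th unit vector of $\Z^N$ as weight. The filtered
complex $C$ is the direct sum of its weight spaces, so we may treat each $\eta_I$
separately. Put $t=\deg I$. For $J\subset I$, let $w_J$ be obtained from $\eta_I$ by
replacing $\eta_j$ with $y_j$ for $j\in J$. These monomials form a basis for the elements
of $C$ with the same weight and degree as $\eta_I$. Hence $b\eta_I$ survives to $E_r$ if and
only if there is a $w=\sum b_Jw_J$ with $b_\emptyset=b$ such that $\partial w$ has degree at
most $t-r+1$ in the $\eta_i$.

The monomials of $\partial w$ are indexed by pairs $i\in J\subset I$; the monomial for
such a pair arises from $w_J$ by replacing $y_i$ with $c_i$. Its coefficient is
$\pm(m_ib_J+b_{J\setminus i})$, and its degree in the $\eta_i$ is $t-\deg J$. So the
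condition on $w$ reads
$$
b_{J\setminus i}=-m_ib_J\qquad\mbox{whenever }i\in J\mbox{ and }\deg J\le r-2 .
$$
It forces $b\in m_JR$ for all these $J$. By B\'ezout's identity the intersection of these
ideals is $m_{I,r}R$. Conversely, if $b=m_{I,r}b'$, then
$b_J=(-1)^{|J|}(m_{I,r}/m_J)b'$ for $\deg J\le r-2$, and $b_J=0$ otherwise, is a solution.
\end{pf}

\section{Automorphism groups of non-singular forms}

We return to the numbers $q$, $a_i$, $m_i$ of the introduction, and write $v_\ell$ for the
$\ell$-adic valuation. A form $f$ on $V=\C^N$ is non-singular if its gradient
$\nabla f:V\to V^*$ vanishes only at $0$. The gradient is $G_f$-equivariant and homogeneous
of degree $q\ge2$. Sums of non-singular forms in disjoint sets of variables are
non-singular. The cyclic and chain forms used below are the usual ones for constructing
automorphisms, as in \cite{GL,Z}.

\begin{lemma}\label{sylow}
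For every prime $\ell\nmid q$ there is an $f\in U_{n,d}$ with
$v_\ell(|G_f|)\ge v_\ell(a_1\cdots a_N)$.
\end{lemma}

\begin{pf}
Put $k_1=x_0^d$ and $k_e=\sum_{j\in\Z/e}x_j^qx_{j+1}$ for $e\ge2$. To see that $k_e$ is
non-singular, write $M_j=x_j^qx_{j+1}$. At a critical point $qM_j+M_{j-1}=0$ for all $j$, so
$M_j=(-q)^eM_j$ and all $M_j$ vanish. If $x_{j-1}\ne0$, then $x_j=0$, and
$\partial k_e/\partial x_j=x_{j-1}^q\neq 0$, a contradiction.

The form $k_e$ is fixed by the cyclic shift of the variables, and by
$x_j\mapsto\zeta^{(-q)^j}x_j$ whenever $\zeta^{a_e}=1$. These generate a group of order
$ea_e$. Let $b=\lfloor N/e\rfloor$, and let $f$ be the sum of $b$ copies of $k_e$ and the $d$-th
powers of the remaining $N-eb$ variables. Permuting the copies as well, we find a
subgroup of $G_f$ of order
\begin{equation}\label{order}
(ea_e)^b\,b!\,d^{N-eb}.
\end{equation}
Now $a_i=\pm((1-d)^i-1)$, and we use the standard formulas for the valuations of such
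numbers.

If $\ell$ is odd, let $e$ be the order of $1-d$ modulo $\ell$. If $\ell=2$ and $4\mid d$, let
$e=1$. In both cases $v_\ell(a_i)=0$ for $e\nmid i$, and
$v_\ell(a_{ej})=v_\ell(a_e)+v_\ell(j)$. So $v_\ell(a_1\cdots a_N)=v_\ell(a_e^b\,b!)$, and
$a_e^b\,b!$ divides (\ref{order}).

If $\ell=2$ and $d\equiv2\pmod 4$, let $e=2$. Then $v_2(a_i)=1$ for odd $i$, and
$v_2(a_{2j})=v_2(a_2)+v_2(j)$. So $v_2(a_1\cdots a_N)=N-b+v_2(a_2^b\,b!)$, which is the
valuation of (\ref{order}).
\end{pf}

\begin{lemma}\label{chain}
There is an $f\in U_{n,d}$ for which $G_f$ contains a cyclic group of order $q^n$. For a
prime $p\mid q$, the order of every $p$-group in $G$ which fixes a non-singular form of
degree $d$ divides $q^n$.
\end{lemma}

\begin{pf}
Take $f=x_0^d+x_0x_1^q+\cdots+x_{n-1}x_n^q$. The equations $x_j\,\partial f/\partial x_j=0$,
read for $j=n,\dots,0$, show that every term of $f$ vanishes at a critical point. So $x_0=0$,
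and the equations $\partial f/\partial x_j=0$ for $j=0,\dots,n-1$ then give
$x_1=\dots=x_n=0$. The $q^n$-th roots of unity act faithfully by
$x_j\mapsto\zeta^{(-q)^{n-j}}x_j$ and fix $f$.

We prove the second assertion by induction on $\dim V\ge1$. Let $P\ne1$ be a $p$-group fixing
a non-singular form $f$. Choose a central element $z\in P$ of order $p$. Its eigenspaces
$V_\zeta$ are stable under $P$. For $v\in V_\zeta$ we have
$$
z\nabla f(v)=\nabla f(\zeta v)=\zeta^q\nabla f(v)=\nabla f(v),
$$
so $\nabla f$ maps every $V_\zeta$ into $(V^*)^z=V_1^*$. It follows that $0\ne V_1\ne V$, and
that $f|_{V_1}$ is non-singular. Let $P_1$ be the kernel of the action of $P$ on $V_1$. By
induction, $|P/P_1|$ divides $q^{\dim V_1-1}$.

Let $\zeta\neq1$ and $k=\dim V_\zeta$. The components of $\nabla f:V_\zeta\to V_1^*$ are
$P_1$-invariant forms of degree $q$ whose only common zero is the origin. So $k$ general linear
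combinations of them define a finite $P_1$-invariant map $V_\zeta\to\C^k$ of degree $q^k$. The
image of $P_1$ in $\mathrm{GL}(V_\zeta)$ acts freely on a general fibre, so its order divides
$q^k$. Since $P_1$ embeds in the product of these images, $|P_1|$ divides $q^{\dim V-\dim V_1}$.
Hence $|P|$ divides $q^{\dim V-1}$.
\end{pf}

\section{Moduli of smooth hypersurfaces}\label{moduli}

The following relations are known \cite{FV,GK}; we include the short proof.

\begin{lemma}\label{relations}
We have $m_ic_i=0$ in the Chow ring and in the integral cohomology of $\calM_{n,d}$.
\end{lemma}

\begin{pf}
The stack carries a vector bundle $\calV$ with Chern classes $c_i$, together with a fibrewise
non-singular form. Let $\PP(\calV)$ be the bundle of lines and $h=c_1(\calO(1))$. The inclusion
$\calO(-1)\subset\calV$ gives $\sum_{i=0}^Nc_ih^{N-i}=0$. The gradient is a nowhere vanishing
section of $\calV^*\otimes\calO(q)$. Therefore the top Chern class
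\begin{equation}\label{euler}
c_N(\calV^*\otimes\calO(q))=\sum_{i=0}^N(-1)^ic_i(qh)^{N-i}=-\sum_{i=1}^Nm_ic_ih^{N-i}
\end{equation}
vanishes. By the projective bundle formula, so does each $m_ic_i$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{lcm}]
By Lemma \ref{relations} and part 1 of Theorem \ref{general} with $A=\Z$, the order $|G_f|$
divides $m_1\cdots m_N$; this is Gorinov's bound. At a prime not dividing $q$, this product has
the same valuation as $\lambda$, and Lemma \ref{sylow} shows that the valuation is attained. At
a prime dividing $q$ the $a_i$ are units, and we use Lemma \ref{chain}. Finally, the projective
automorphism group of the hypersurface $f=0$ is $G_f/\mu_d$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
We have $m_1\cdots m_N=q^{n(n-1)/2}\lambda$. Take $A=\Z$ if $n=1$, and $A=\Z[1/q]$ otherwise. By
Theorem \ref{lcm}, the numbers $m_1\cdots m_N/|G_f|$ generate the unit ideal of $A$. So
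Theorem \ref{general} applies and gives the splitting. Lemma \ref{column} then gives (a) and
(c), and (b) is the case of large $r$ in (a).
\end{pf}

\begin{pf}[Proof of Corollary \ref{cor}]
1. If $\lambda$ is invertible, so are $q$ and all $m_i$, and $o^*$ is onto by (b). Conversely,
degeneration implies that $c_i=0$ in $H^{2i}(\calM_{n,d};R)$ for all $i>0$. Suppose that a prime
$p\mid\lambda$ is not invertible in $R$. Some $G_f$ contains a subgroup $\Z/p$. On it the total
Chern class is a product $\prod_j(1+k_jx)$, where $x$ generates $H^2(\Z/p;\F_p)$ and not all
$k_j\in\F_p$ are zero. This product is not $1$ in $H^\bullet(\Z/p;R/p)$, a contradiction.

2. It suffices to prove this after inverting $q$. Every $m_i$ is divisible by $d$. Since
$m_1=q^nd$ and $m_N$ is prime to $q$, we have $\gcd(m_1,\dots,m_N)=d$. For $I=\{1,\dots,N\}$ this
gives $m_{I,N^2+1}=m_I/d$, while $m_{I,N^2+2}=m_I$. By (a), the differential $d_{N^2+1}$ has image
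$\Z/d$ on $E_{N^2+1}^{0,N^2}$.

3. As $U_{n,d}$ is open in a representation of $G$, the Chow ring is a quotient of
$\Z[c_1,\dots,c_N]$ \cite{EG}. By Lemma \ref{relations}, the ring in (c) for $R=\Z[1/q]$ maps onto
$\mathrm{CH}^\bullet(\calM_{n,d})[1/q]$. The composite with the cycle class map is injective
by (c).
\end{pf}

\noindent{\bf Remark}
Theorem \ref{general} also applies to the single orbit $G/G_f$ with $A=\Z_{(\ell)}$, for $f$ as in
Lemma \ref{sylow}. Consequently a class in $H^\bullet(G;\Z[1/q])$ extends to $U_{n,d}$ as soon as
it descends to every orbit $G/G_f$. In this sense the stabilisers are the only obstruction.

\section{The primes dividing $d-1$}

We prove Theorem \ref{bad}. Throughout, $n\ge2$ and $p$ is a prime dividing $q$.

\vspace{3mm}
\begin{pf}[Proof of part 1]
Let $H=H^\bullet(\calM_{n,d};\Z_{(p)})$ and let $T\subset H$ be the subalgebra generated by the
Chern classes. The spectral sequence of $\calM_{n,d}\to BG$ shows that $H$ is a finite
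$T$-module. If (c) holds, then $T/p=\F_p[c_1,\dots,c_n]$. Since $H$ is a faithful finite
$T$-module, $H/p$ then has Krull dimension $n$. So $H^\bullet(\calM_{n,d};\F_p)$, which contains
$H/p$, has Krull dimension at least $n$. By Quillen's theorem \cite{Q1}, this dimension is the
largest rank of an elementary abelian $p$-subgroup with a fixed point. Thus some $f\in U_{n,d}$
is fixed by a group $P\cong(\Z/p)^n$.

Diagonalise $P$. As in Lemma \ref{chain}, the gradient maps a common eigenvector to a non-zero
invariant covector. So we may assume that $P$ fixes $x_0$, and then $P$ is the whole group
$\mu_p^n$ acting on $x_1,\dots,x_n$. Since $p\nmid d$, every invariant monomial of degree $d$
is divisible by $x_0$. Hence $f$ is reducible, and therefore singular because $n\ge2$. This is
a contradiction.
\end{pf}

For the other two parts we use the linking classes of \cite{GK}. Let $W=V^*\otimes\calO(q)$ on
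$\PP^n$; this is the first jet bundle of $\calO(d)$. Let $W_0$ be the complement of its zero
section. The coboundary $\delta:H^k(W_0)\to H^{k+1}(W,W_0)$ is injective for odd $k$, with any
coefficients. As $H^{2N}(\PP^n)=0$, the Thom class is $\theta=\delta\sigma$ for a unique
$\sigma\in H^{2N-1}(W_0;\Z)$. The gradient defines a map $\Phi:U_{n,d}\times\PP^n\to W_0$, and we
write
$$
\Phi^*\sigma=\sum_{i=1}^Nz_ih^{N-i},\qquad z_i\in H^{2i-1}(U_{n,d};\Z).
$$
By \cite[Theorem A]{GK}, the classes $o^*z_i$ are obtained, up to sign and modulo decomposable
elements, by suspending the coefficients of the equivariant Euler class of $W$. In view of
(\ref{euler}) this reads
\begin{equation}\label{link}
o^*z_i\equiv\pm m_i\eta_i\quad\mbox{modulo decomposable elements.}
\end{equation}

\begin{pf}[Proof of part 2]
We compute modulo $p$, and let $P^1$ be the first Steenrod power, or $Sq^2$ if $p=2$. Since
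$p\mid q$, we have $P^1\theta=N(qh)^{p-1}\theta=0$, and hence $P^1\sigma=0$. By the Cartan formula,
the coefficient of $h^n$ in $P^1\Phi^*\sigma$ is $P^1z_1+(N-p)z_p$. Now $P^1z_1=0$, because $z_1$
has degree $1$. If $p\nmid N$, it follows that $z_p=pz'$ for an integral class $z'$. By
(\ref{link}), $o^*z'\equiv\pm(m_p/p)\eta_p$. This class is not in the $\Z_{(p)}$-algebra generated
by the $m_i\eta_i$.
\end{pf}

\begin{pf}[Proof of part 3]
Let $\Gamma$ be the space of continuous sections of $W_0$. By a theorem of Aumonier \cite{A}, the
jet map $U_{n,d}\to\Gamma$ is an isomorphism on integral homology in degrees below $(d-3)/2$.
Since $d>p>2N^2+2$, this covers all degrees up to $N^2$.

The class $\sigma$ gives a map
$$
\Gamma\longrightarrow\mathrm{Map}(\PP^n,K(\Z,2N-1))\simeq\prod_{i=1}^NK(\Z,2i-1),
$$
whose components restrict to the $z_i$. Its homotopy fibre is the space of sections of a
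fibration over $\PP^n$ whose fibre is the $(2N-1)$-connected cover of $S^{2N-1}$. By Serre
\cite{S}, the groups $\pi_k(S^{2N-1})$ are finite of order prime to $p$ for
$2N-1<k<2N+2p-4$. As $\PP^n$ has real dimension $2N-2$, the homotopy fibre is simply connected,
and its homotopy groups in degrees below $2p-2$ are finite of order prime to $p$. So the map is
an isomorphism on $\Z_{(p)}$-cohomology in these degrees. There $K(\Z,2i-1)$ has the
$\Z_{(p)}$-cohomology of $S^{2i-1}$.

It follows that in degrees up to $N^2$, the algebra $H^\bullet(U_{n,d};\Z_{(p)})$ is generated by
the $z_i$. Let $u_i$ be the classes of Section \ref{action} for $A=\Z$. Comparing (\ref{orbit})
with (\ref{link}), we see that $u_i\equiv\pm z_i$ modulo decomposable elements. So the $u_i$ are
also generators in this range, and (\ref{orbit}) gives (b).
\end{pf}

\end{document}
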